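\documentclass[12pt]{amsart}
\usepackage[a4paper,margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,enumerate}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}
\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\Sd{\mathbb{S}^{d-1}}
\def\one{\mathbf{1}}
\def\cA{\mathcal{A}}
\def\cM{\mathcal{M}}
\def\cR{\mathcal{R}}
\def\cQ{\mathcal{Q}}
\def\cE{\mathcal{E}}
\def\cT{\mathcal{T}}

\begin{document}

\title[Endpoint Weights for Rough Singular Integrals]
{The Weights for Endpoint Maximal, Variational and Jump Inequalities of Singular Integrals with Unbounded Rough Kernels}
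\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Weighted weak type $(1,1)$ bound, maximal singular integral, variation operator, jump operator, $L\log L$ kernel}
\subjclass[2020]{Primary 42B20, 42B25}

\begin{abstract}
We study which weights give weak type $(1,1)$ bounds for a rough singular integral $T_\Omega$ when $\Omega$ is unbounded. Our first result is
$$\|T_\Omega^*\|_{L^1(w)\to L^{1,\infty}(w)}\lesssim_d[w]_{A_1}[w]_{A_\infty}\|\Omega\|_w,$$
together with the same bound for the jump and variation operators over all truncations. Here $\|\Omega\|_w\le\|\Omega\|_\infty$, and $\|\Omega\|_w$ is the $L\log L$ norm when $w=1$. This improves theorems of Chen, Liu and Wang and of Wu. Our second result characterizes the weights for which these bounds hold for all $\Omega\in\bigcup_{r>q}L^r(\Sd)$, by a condition on the averages of $w$ along rays. Our third result gives the exact size condition on $\Omega$ at the critical exponent. Finally, we show that for $L^q$ kernels the weak type bound cannot be decided by testing on point masses.
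\end{abstract}

\maketitle

\section{Introduction}\label{S1}

Let $d\ge2$, let $\sigma$ be the normalized surface measure on $\Sd$, and let $\Omega\in L^1(\Sd)$ be extended to be homogeneous of degree zero. Write $K_\Omega(z)=\Omega(z)|z|^{-d}$. Under the cancellation condition
\begin{equation}\label{canc}
\int_{\Sd}\Omega\,d\sigma=0,
\end{equation}
one considers
$$T_{\varepsilon,\Omega}f(x)=\int_{|z|>\varepsilon}K_\Omega(z)f(x-z)\,dz,\quad T_\Omega f=\lim_{\varepsilon\to0}T_{\varepsilon,\Omega}f,\quad T^*_\Omega f=\sup_{\varepsilon>0}|T_{\varepsilon,\Omega}f|.$$
For the family $\cT_\Omega f=\{T_{\varepsilon,\Omega}f\}_{\varepsilon>0}$, the $\varrho$-variation is
$$V_\varrho(\cT_\Omega f)=\sup_{t_0<\dots<t_N}\Big(\sum_{i=1}^N|T_{t_i,\Omega}f-T_{t_{i-1},\Omega}f|^\varrho\Big)^{1/\varrho}.$$
The jump function $N_\lambda(\cT_\Omega f)(x)$ is the supremum of all $N$ for which there are $s_1<t_1\le\dots\le s_N<t_N$ with $|T_{t_i,\Omega}f(x)-T_{s_i,\Omega}f(x)|>\lambda$ for every $i$.

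The unweighted theory is available for $\Omega\in L\log L(\Sd)$. The $L^p$ bounds for $T_\Omega$ and $T_\Omega^*$ go back to Calder\'on and Zygmund \cite{CZ}, and the $L^p$ jump inequality is due to Ding, Hong and Liu \cite{DHL}. The weak type $(1,1)$ of $T_\Omega$ was obtained by Christ and Rubio de Francia \cite{CR} in the plane and by Seeger \cite{See} in general. Recently Lai \cite{Lai} proved it for $T^*_\Omega$, and Bhojak and Shrivastava \cite{BS} for the jump and variation operators.

Less is known with weights. For $d=2$, Hofmann \cite{Ho} showed that $T_\Omega$ is of weak type $(1,1)$ with respect to $|x|^{-a}$ if $\Omega\in L^q$ and $0<a<2-1/q$, or if $\Omega\in L\log L$ and $0<a<1$. Vargas \cite{Var} and Fan and Sato \cite{FS} treated more general weights through conditions on a power $w^\beta$, $\beta>1$. Weight conditions that depend on $\Omega$ appear in these papers and, for $L^p$, in \cite{WW}. Following the quantitative bounds in \cite{LPRR,BM}, Chen, Liu and Wang obtained the next result.

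\begin{thmA}[\cite{CLW}]
If $\Omega\in L^\infty(\Sd)$ satisfies \eqref{canc} and $w\in A_1$, then
$$\|T_\Omega^*\|_{L^1(w)\to L^{1,\infty}(w)}\lesssim[w]_{A_1}[w]_{A_\infty}\log([w]_{A_\infty}+1)\|\Omega\|_\infty.$$
\end{thmA}

They also proved weighted jump and variation inequalities for dyadic and for smooth truncations, and left the full family $\cT_\Omega$ open. They noted that their method applies when $\Omega\in L^q$ and $w^{q'}\in A_1$. The same weights arise from sparse domination.

\begin{thmB}[\cite{Wu}]
Let $1<q<\infty$. If $\Omega\in L^{q,1}\log L(\Sd)$ satisfies \eqref{canc} and $w^{q'}\in A_1$, then $T^*_\Omega$ maps $L^1(w)$ to $L^{1,\infty}(w)$.
\end{thmB}

These two theorems contain neither the unweighted $L\log L$ theorem nor Hofmann's range of power weights. This suggests the following question.

\begin{question}
Given an unbounded $\Omega$, or an integrability class of kernels, for which weights do the weak type $(1,1)$ bounds hold?
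\end{question}

Our answers are expressed by averages along rays. Put
$$\cA_\rho w(y,\theta)=\frac1\rho\int_\rho^{2\rho}w(y+t\theta)\,dt,\qquad
\cM_Hw(y)=\sup_{\rho>0}\int_{\Sd}|H(\theta)|\cA_\rho w(y,\theta)\,d\sigma(\theta).$$
Write $\Omega^t=\Omega\one_{\{|\Omega|>t\}}$ and define
\begin{equation}\label{norm}
\|\Omega\|_w=\inf\Big\{\Lambda>0:\ \int_\Lambda^\infty\cM_{\Omega^t}w\,\frac{dt}t\le\Lambda w\ \text{ a.e.}\Big\}.
\end{equation}
For $w=1$ the condition reads $\int|\Omega|\log^+(|\Omega|/\Lambda)\,d\sigma\le\Lambda$, which defines the Luxemburg norm $\|\Omega\|_{L\log L}$. Since $\cM_Hw\ge\|H\|_1w$ at the Lebesgue points of $w$,
$$\|\Omega\|_{L\log L}\le\|\Omega\|_w\le\|\Omega\|_\infty.$$

\begin{theorem}\label{T1}
Let $w\in A_1$, and let $\Omega$ satisfy \eqref{canc} and $\|\Omega\|_w<\infty$. Then for $f\in L^1(w)$,
\begin{multline}\label{main}
\|T^*_\Omega f\|_{L^{1,\infty}(w)}+\sup_{\lambda>0}\big\|\lambda\sqrt{N_\lambda(\cT_\Omega f)}\big\|_{L^{1,\infty}(w)}\\
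\le C_d[w]_{A_1}[w]_{A_\infty}\|\Omega\|_w\|f\|_{L^1(w)}.
\end{multline}
For $\varrho>2$ the same bound holds for $V_\varrho(\cT_\Omega f)$, with a constant $C_{d,\varrho}$.
\end{theorem}

\begin{remark}
The case $w=1$ gives the theorems of \cite{Lai,BS}. For bounded $\Omega$, Theorem \ref{T1} removes the logarithm from Theorem A and covers the full family $\cT_\Omega$.

The hypotheses are close to necessary for each individual pair $(\Omega,w)$. Let $m_t=t\cM_{\one_{\{|\Omega|>t\}}}w$. By the layer cake formula, $\|\Omega\|_w<\infty$ if $\int_1^\infty m_t\log(et)\,dt/t\le Cw$. Conversely, the weak type of $T_\Omega$ forces $\sup_tm_t\le Cw$. It also forces $w\in A_1$, unless $\Omega$ vanishes on a hemisphere (Lemma \ref{nec}).
\end{remark}

Call $(\Omega,w)$ \emph{admissible} if the maximal, jump and variation inequalities of Theorem \ref{T1} hold with some finite constants. For $1\le p\le\infty$, we write $w\in\cR_p$ if
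\begin{equation}\label{Rp}
\sup_{\rho>0}\|\cA_\rho w(y,\cdot)\|_{L^p(\Sd)}\le Cw(y)\quad\text{for a.e. }y.
\end{equation}
These classes decrease in $p$, and $\cR_1=A_1$. They determine the critical integrability of the kernel for every weight.

\begin{theorem}\label{T2}
Let $1\le q<\infty$ and let $w$ be any weight. The following are equivalent.
\begin{enumerate}[{\rm(i)}]
\item $w\in\cR_p$ for all $1\le p<q'$.
\item $(\Omega,w)$ is admissible for all $\Omega\in\bigcup_{r>q}L^r(\Sd)$ satisfying \eqref{canc}.
\item $T_\Omega:L^1(w)\to L^{1,\infty}(w)$ is bounded for all odd $\Omega\in\bigcup_{r>q}L^r(\Sd)$.
\end{enumerate}
\end{theorem}

\begin{remark}
By Jensen's inequality, $w^p\in A_1$ implies $w\in\cR_p$, but $\cR_p$ is much larger. It contains $|x|^{-a}$ for $0\le a<1+(d-1)/p$, while $w^p\in A_1$ requires $a<d/p$. If $v\in A_1(\R)$, then $v(x_1)\in\cR_\infty$. Weights in $\cR_\infty$ are admissible with every mean zero $\Omega\in L\log L$, since then $\cM_Hw\le C\|H\|_1w$.
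\end{remark}

At the critical exponent, the size condition that comes from \eqref{norm} is exactly the right one. We denote decreasing rearrangements by a star.

\begin{theorem}\label{T3}
Let $1<q<\infty$ and $h\in L^1(\Sd)$. The following are equivalent.
\begin{enumerate}[{\rm(i)}]
\item $\displaystyle\int_1^\infty\|h\one_{\{|h|>t\}}\|_q\,\frac{dt}t<\infty$.
\item $(\Omega,w)$ is admissible for all $w\in\cR_{q'}$ and all $\Omega$ satisfying \eqref{canc} and $\Omega^*\le h^*$.
\item $T_\Omega:L^1(w)\to L^{1,\infty}(w)$ is bounded for all $w\in\cR_{q'}$ and all odd $\Omega$ with $\Omega^*\le h^*$.
\end{enumerate}
\end{theorem}

Condition (i) holds on $L^{q,1}\log L$, and whenever $|h|\log^a(e+|h|)\in L^q$ with $a>1$. Thus both the kernels and the weights of Theorem B are enlarged.

One would also like to describe the weights that work for all $\Omega\in L^q$. The natural candidate is the weak type inequality for a point mass,
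\begin{equation}\label{test}
\sup_{\lambda>0}\lambda\,w(\{x:|K_\Omega(x-y)|>\lambda\})\le Cw(y)\quad\text{for a.e. }y,
\end{equation}
imposed for all $\Omega\in L^q$. For $q=\infty$ this is the $A_1$ condition, and so it suffices. For $1<q<\infty$ it does not.

\begin{theorem}\label{T4}
Let $1<q<\infty$. There is a weight $w\in\cR_{q'}$ that satisfies \eqref{test} for every kernel in $L^q(\Sd)$, and an odd $\Omega\in L^{q,1}(\Sd)$, such that $T_\Omega$ is unbounded from $L^1(w)$ to $L^{1,\infty}(w)$.
\end{theorem}

We do not obtain a necessary and sufficient condition on $w$ for the single space $L^q$.

The main ideas are as follows.

$\bullet$ For the bad function we use Seeger's estimate and, as in \cite{KL,Lai,BS}, arrange the supports in nested cubes. We group these cubes by accumulated mass, which avoids the Rademacher--Menshov theorem. The weight is then inserted by removing one cube at a time, in place of the interpolation of \cite{Var}.

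$\bullet$ For the good function we use no weighted $L^p$ bound for $T_\Omega$. We prove a good-$\lambda$ inequality in the spirit of \cite{CF}, with an error term controlled by Fourier decay as in \cite{DR}. A related smoothing appears in \cite{Ler}.

$\bullet$ In the counterexamples, the slopes on which $\Omega$ lives are close to arithmetic progressions. They resonate with a Cantor measure on a line at many distances from that line.

Section \ref{S2} contains the auxiliary estimates. Theorems \ref{T1} and \ref{T2} are proved in Sections \ref{S3} and \ref{S4}, and Theorems \ref{T3} and \ref{T4} in Section \ref{S5}.

\medskip
{\bf Notation:} A weight is locally integrable and positive a.e. Boundedness of $T_\Omega$ refers to $f\in C_c^\infty$. In Sections \ref{S2} and \ref{S3}, implicit constants depend only on $d$ unless indicated. A dyadic cube $Q$ has side length $\ell(Q)=2^{j_Q}$, and $D_j=\{2^j<|z|\le2^{j+1}\}$. We write $M$ for the Hardy--Littlewood maximal operator over cubes and $M_rv=(M|v|^r)^{1/r}$.

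\section{Preliminary}\label{S2}

\subsection{Muckenhoupt weights}
We use $[w]_{A_1}=\|Mw/w\|_\infty$ and $[w]_{A_\infty}=\sup_Qw(Q)^{-1}\int_QM(w\one_Q)$. Put $\kappa=\tau_d[w]_{A_\infty}$, where $\tau_d\ge4$ is a large dimensional constant. The sharp reverse H\"older inequality \cite{HPR} states that $(|Q|^{-1}\int_Qw^{\kappa'})^{1/\kappa'}\le2w(Q)/|Q|$ for all cubes $Q$. Hence
\begin{equation}\label{RH}
M_{\kappa'}w\le2Mw,\qquad w(E)\le2(|E|/|Q|)^{1/\kappa}w(Q)\quad(E\subset Q).
\end{equation}

\subsection{A seminorm that controls jumps}
For $n\ge1$ and $\Phi\in L^1_{\rm loc}(\R^d\setminus\{0\})$, define
$$\|\Phi\|_{(n)}=\frac1{\sqrt n}\sup_{0<t_0\le\dots\le t_n<\infty}\sum_{i=1}^n\Big|\int_{t_{i-1}<|z|\le t_i}\Phi\Big|,\qquad
U_nf(x)=\|K_\Omega(\cdot)f(x-\cdot)\|_{(n)}.$$
This seminorm does not increase when $\Phi$ is restricted to an annulus $\{a<|z|\le b\}$, $0\le a<b\le\infty$. Moreover,
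\begin{equation}\label{semi}
\|\Phi\|_{(n)}\le\|\Phi\|_{L^1},\qquad\|\Phi\|_{(n)}^2\le\|\Phi\|_{(1)}\|\Phi\|_{L^1},
\end{equation}
the latter by the Cauchy--Schwarz inequality. Suppose that the integrals $T_{\varepsilon,\Omega}f$ converge absolutely. Then $T^*_\Omega f\le U_1f$, and the moduli of any $n$ increments over disjoint intervals add up to at most $\sqrt{2n}\,U_{2n}f$. With $n=\lfloor\alpha^2/\lambda^2\rfloor+1$ this gives
$$\{\lambda\sqrt{N_\lambda(\cT_\Omega f)}>\alpha\}\subset\{U_{2n}f>\alpha/2\}.$$
Arranging the increments in decreasing order, we also get
$$V_\varrho(\cT_\Omega f)\le2\sum_{m\ge0}2^{-m(1/2-1/\varrho)}U_{2^{m+1}}f.$$
So for Theorem \ref{T1} it suffices to bound $U=U_n$ uniformly in $n$. No constant below depends on $n$.

\subsection{A key estimate for the bad function}
An \emph{atomic family} is a collection $\cQ$ of disjoint dyadic cubes with $\Sigma:=\sum_{Q\in\cQ}|Q|<\infty$, together with functions $b_Q$ supported in $Q$ such that $\int b_Q=0$ and $\|b_Q\|_1\le|Q|$. The next lemma combines the two main estimates of \cite[Section 2]{See}; see also \cite[Lemmas 2.5 and 2.6]{CLW}. For bounded $s$ it is trivial.

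\begin{lemma}[\cite{See}]\label{seeger}
There are $N_0\in\mathbb N$ and $\delta_0\in(0,1)$, depending on $d$, with the following property. Let $H_j$ be supported in $\{2^{j-2}\le|z|\le2^{j+2}\}$, with $r^{d+l}|\partial_r^lH_j(r\theta)|\le1$ for $0\le l\le N_0$. Then for every atomic family and $s\ge0$,
$$\sum_QH_{j_Q+s}*b_Q=G_1+G_2,\qquad\|G_1\|_1+\|G_2\|_2^2\lesssim2^{-\delta_0s}\Sigma.$$
\end{lemma}

In the rest of this subsection $\|\Omega\|_\infty\le1$, and \eqref{canc} is not needed. For $1\le a<b\le2$ let $k_j^{a,b}=K_\Omega\one_{\{a2^j<|z|\le b2^j\}}$. With $\delta_1=\delta_0/(2N_0+1)$, we have
\begin{equation}\label{lin}
\Big|\Big\{\Big|\sum_Qk^{a,b}_{j_Q+s}*b_Q\Big|>u\Big\}\Big|\lesssim u^{-2}2^{-\delta_1s}\Sigma,\qquad0<u\le1.
\end{equation}
Indeed, mollify $\one_{(a,b]}$ at the scale $\tau=2^{-2-\delta_1s}$. This changes the sum by $O(\tau\Sigma)$ in $L^1$, and Lemma \ref{seeger} applies to the new kernels divided by $C\tau^{-N_0}$. The measure is therefore $\lesssim u^{-2}(\tau+\tau^{-2N_0}2^{-\delta_0s})\Sigma$.

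Fix $\delta=\min\{\delta_1/14,1/48\}$, and define
$$F_{s,\cQ}(x)=\|\Phi_x\|_{(n)},\qquad\Phi_x(z)=\sum_{Q\in\cQ}K_\Omega(z)\one_{D_{j_Q+s}}(z)b_Q(x-z).$$

\begin{proposition}\label{key}
There is $C_0=C_0(d)$ such that, with $\epsilon_s=C_02^{-\delta s}$, every atomic family and every $w\in A_1$ satisfy
\begin{align}
|\{F_{s,\cQ}>\epsilon_s\}|&\le\epsilon_s\Sigma,\label{key1}\\
\int(F_{s,\cQ}-\epsilon_s)_+\,w&\lesssim2^{-\delta s/\kappa}\sum_Q|Q|\inf_QMw.\label{key2}
\end{align}
\end{proposition}

\begin{proof}
By Fatou's lemma we may assume that $\cQ$ is finite. The term with index $Q$ vanishes unless $x\in\widehat Q:=2^{s+3}Q$. The cube $\widehat Q$ lies in a cube $Q^*$ of side $2^{s+5}\ell(Q)$ from one of the $3^d$ shifted dyadic grids. By subadditivity, in proving \eqref{key1} we may assume that all $Q^*$ come from one grid. For $R$ in this grid put
$$m_R=\frac1{|R|}\sum_{Q^*=R}|Q|,\qquad\tau(R)=\sum_{R'\supseteq R}m_{R'},\qquad\Theta=\sum_Rm_R\one_R.$$
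Then $\|\Theta\|_1=\Sigma$ and $\|\Phi_x\|_{L^1}\lesssim\Theta(x)$.

Let $L=\lfloor2^{\delta_1s/14}\rfloor$. For $a\in\{1+lL^{-3}:0\le l<L^3\}$ and $0\le i\le L^4$, set
$$F_R^a=\sum_{Q^*=R}k^{a,2}_{j_Q+s}*b_Q,\quad
P^a(x)=\sup_{R\ni x}\Big|\sum_{R'\supseteq R}F^a_{R'}(x)\Big|,\quad
S_i^a=\sum_{\tau(R)\le iL^{-3}}F^a_R.$$
Note that $|F_R^a|\lesssim m_R\one_R$. Apply \eqref{lin} with $u=L^{-3}$ to the subfamily defining each $S_i^a$. Outside a set of measure
$$\lesssim(L^{-1}+L^{13}2^{-\delta_1s})\Sigma\lesssim\Sigma/L,$$
we obtain $\Theta\le L$ and $|S_i^a|\le L^{-3}$ for all $a,i$. Fix $x$ outside this set.

Given $R\ni x$, take $i=\lceil L^3\tau(R)\rceil\le L^4$. The difference $S^a_i(x)-\sum_{R'\supseteq R}F_{R'}^a(x)$ involves only the cubes $R'\subsetneq R$ that contain $x$ and have $\tau(R')\le iL^{-3}$. Their masses $m_{R'}$ add up to at most $iL^{-3}-\tau(R)<L^{-3}$. Hence $P^a(x)\lesssim L^{-3}$, and for all $j\in\Z$,
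$$\Big|\int_{|z|>a2^j}\Phi_x\Big|\le P^1(x)+2P^a(x)\lesssim L^{-3}.$$
On a shell $a2^j<|z|\le(a+L^{-3})2^j$, only cubes of side $2^{j-s}\le2^jL^{-3}$ contribute. They are disjoint, so the integral of $|\Phi_x|$ over the shell is $\lesssim L^{-3}$. Thus $\|\Phi_x\|_{(1)}\lesssim L^{-3}$, and \eqref{semi} gives $F_{s,\cQ}(x)\lesssim L^{-1}$. This proves \eqref{key1}.

Now let $E=\{F_{s,\cQ}>\epsilon_s\}$. If $C_1=C_1(d)$ is large, some $Q\in\cQ$ satisfies $|E\cap\widehat Q|\le C_1\epsilon_s|\widehat Q|$. Otherwise all the cubes would lie in $\{M\one_E>C_1\epsilon_s\}$, whose measure is at most $\Sigma/2$ by \eqref{key1}. For this $Q$,
$$(F_{s,\cQ}-\epsilon_s)_+\le(F_{s,\cQ\setminus\{Q\}}-\epsilon_s)_++C\frac{|Q|}{|\widehat Q|}\one_{E\cap\widehat Q}.$$
By \eqref{RH}, the last term has $L^1(w)$ norm $\lesssim2^{-\delta s/\kappa}|Q|\inf_QMw$. Since \eqref{key1} holds for every subfamily, we can repeat this step until no cube is left. This proves \eqref{key2}.
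\end{proof}

\subsection{Two estimates for the good function}

\begin{lemma}\label{Lp}
If $\Omega$ satisfies \eqref{canc} and $\|\Omega\|_{L\log L}\le1$, then $\|Uf\|_p\lesssim p\|f\|_p$ for $4\le p<\infty$.
\end{lemma}

\begin{proof}
By \cite[Theorem 1.2(ii)]{DHL}, $\sup_\lambda\|\lambda\sqrt{N_\lambda(\cT_\Omega f)}\|_p\le C_{p,\Omega}\|f\|_p$ for $1<p<\infty$ and every mean zero $\Omega\in L\log L$. If $U_nf(x)>\alpha$ and $\lambda=\alpha/(2\sqrt n)$, then $\sum_{m\ge0}2^{m+1}N_{2^m\lambda}(\cT_\Omega f)(x)>n$. So for some $m\ge0$,
$$2^m\lambda\sqrt{N_{2^m\lambda}(\cT_\Omega f)(x)}\gtrsim2^{m/4}\alpha.$$
Hence $U_n$ is of weak type $(p,p)$ for all $1<p<\infty$, and so is bounded on $L^2$, uniformly in $n$. The map $\Omega\mapsto\sup_n\|U_n\|_{L^2\to L^2}$ is thus a finite lower semicontinuous seminorm on the mean zero subspace of $L\log L$. The uniform boundedness principle gives $\|U\|_{L^2\to L^2}\lesssim1$.

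We get the growth in $p$ by duality. It suffices to consider radii in a fixed finite set. Let $Y$ be the finite dimensional normed space whose unit ball is the convex hull of the functions $n^{-1/2}\sum_{i=1}^n\omega_i\one_{(t_{i-1},t_i]}$, where $|\omega_i|\le1$ and $t_0\le\dots\le t_n$ lie in that set. For $m\in Y$ and disjoint intervals $I_1,\dots,I_L$,
\begin{equation}\label{osc}
\|m\|_\infty\le\|m\|_Y,\qquad\sum_{l=1}^L\operatorname*{osc}_{I_l}m\le\frac{2\min\{L,2n\}}{\sqrt n}\|m\|_Y\le3\sqrt L\,\|m\|_Y.
\end{equation}
The $L^p$ norm of the restricted $U$ equals the $L^{p'}(Y)\to L^{p'}$ norm of
$$S\mathbf h(y)=\int K_\Omega(x-y)\,\mathbf h(x,|x-y|)\,dx.$$
So $S$ is bounded from $L^2(Y)$ to $L^2$. By Marcinkiewicz interpolation it remains to show that $\|S\|_{L^1(Y)\to L^{1,\infty}}\lesssim1$.

Decompose $\mathbf h=\mathbf g+\sum_Q\mathbf b_Q$ at height $1$, so that $\Sigma=\sum|Q|\le\|\mathbf h\|_{L^1(Y)}$. The $L^2$ bound handles $\mathbf g$. Outside $\bigcup3Q$, split $S\mathbf b_Q$ according to $x-y\in D_{j_Q+s}$, $s\ge0$. Let $L=L_s=\lceil2^{\delta_1s/8}\rceil$. In the $s$th term replace $\Omega$ by $\Omega-\Omega^L$. Also divide $(2^{j_Q+s},2^{j_Q+s+1}]$ into $L$ equal intervals, and freeze the second variable of $\mathbf b_Q$ at the right endpoint of each. By \eqref{osc}, the total error has $L^1$ norm
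$$\lesssim\sum_{s\ge0}\big(\|\Omega^{L_s}\|_1+L_s^{-1/2}\big)\Sigma\lesssim\Sigma.$$
For each $s$ there remain $L$ scalar sums, each equal to $CL$ times a sum as in \eqref{lin}. Taking $u=L^{-3}$, we see that their total is $\lesssim L^{-1}$ outside a set of measure $\lesssim L^72^{-\delta_1s}\Sigma\lesssim\Sigma/L$. Summation in $s$ gives $|\{|S\mathbf h|>C\}|\lesssim\|\mathbf h\|_{L^1(Y)}$, as required.
\end{proof}

Fix $0\le\phi\in C_c^\infty(B(0,1))$ with integral one, and put $\phi_t(z)=2^{-td}\phi(2^{-t}z)$. For $s\ge0$ define
$$R_s^\Omega g(x)=\sup_{j\in\Z}\|K_\Omega\one_{D_j}\,g_{j,s}(x-\cdot)\|_{(n)},\qquad g_{j,s}=g-\phi_{j-s/2}*g.$$

\begin{lemma}\label{err}
For bounded $\Omega$, $1<r<\infty$ and $v\ge0$,
$$\|R_s^\Omega g\|_{L^2(v)}\lesssim\|\Omega\|_\infty2^{-\delta s/r'}\|g\|_{L^2(M_rv)}.$$
\end{lemma}

\begin{proof}
Let $\|\Omega\|_\infty=1$. Integration in the radial variable gives
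$$|\widehat{k_j^{a,b}}(\xi)|\lesssim\int|2^j\xi\cdot\theta|^{-1/2}d\sigma(\theta)\lesssim|2^j\xi|^{-1/2}.$$
Since $|1-\widehat\phi(\xi)|\lesssim\min\{1,|\xi|\}$, Plancherel's theorem yields $\sum_j\|k_j^{a,b}*g_{j,s}\|_2^2\lesssim2^{-s/2}\|g\|_2^2$. Divide $D_j$ into $L=\lceil2^{s/8}\rceil$ shells of equal width. By H\"older's inequality, the integral of $|K_\Omega\,g_{j,s}(x-\cdot)|$ over one shell is $\lesssim L^{-1/3}M_{3/2}g(x)$. So for $n=1$,
$$\|R^\Omega_sg\|_2\lesssim(L2^{-s/4}+L^{-1/3})\|g\|_2\lesssim2^{-s/24}\|g\|_2.$$
We also have $|K_\Omega\one_{D_j}|*|g_{j,s}|\lesssim Mg$. By \eqref{semi}, for every $n$,
$$\|R_s^\Omega g\|_2\lesssim2^{-s/48}\|g\|_2,\qquad R_s^\Omega g\lesssim Mg.$$
By the Fefferman--Stein inequality, the second bound implies that $R_s^\Omega$ maps $L^2(M(v^r))$ to $L^2(v^r)$. Linearize $R_s^\Omega$ and interpolate with change of measure \cite{SW}, with parameter $1/r$.
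\end{proof}

\section{Proof of Theorem \ref{T1}}\label{S3}

By homogeneity we may assume $\|\Omega\|_w<1$, so that $\|\Omega\|_{L\log L}<1$ and $\|\Omega\|_1\lesssim1$. We must prove
\begin{equation}\label{goal}
\|Uf\|_{L^{1,\infty}(w)}\lesssim\cE:=\kappa[w]_{A_1}\|f\|_{L^1(w)}.
\end{equation}
Until the last step, $\Omega$ is bounded, and $f$ is bounded with compact support. For $s\ge0$ put
$$\Lambda_s=2^{\delta(s+1)/(2\kappa)},\qquad\Omega_s=\Omega-\Omega^{\Lambda_s}.$$
Both $\cM_{\Omega^t}w$ and $\|\Omega^t\|_1$ decrease in $t$. Comparing sums with integrals, we get
\begin{equation}\label{sums}
\sum_{s\ge0}\cM_{\Omega^{\Lambda_s}}w\lesssim\kappa w,\qquad
\sum_{s\ge0}\|\Omega^{\Lambda_s}\|_1\lesssim\kappa,\qquad
\sum_{s\ge0}\Lambda_s2^{-\delta s/\kappa}\lesssim\kappa.
\end{equation}

Let $A\ge1$ be a large dimensional constant, to be chosen. Given $\lambda>0$, take the Calder\'on--Zygmund decomposition $f=g+b$, $b=\sum_{Q\in\cQ}b_Q$, at height $\alpha=\lambda/(A\kappa)$. Then $\|g\|_\infty\le2^d\alpha$, $\|b_Q\|_1\le2^{d+1}\alpha|Q|$, and
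\begin{equation}\label{CZ}
\alpha\sum_Q|Q|\inf_QMw+\|b\|_{L^1(w)}\lesssim[w]_{A_1}\|f\|_{L^1(w)}.
\end{equation}
In particular, $O=\bigcup3Q$ satisfies $w(O)\lesssim A\cE/\lambda$.

\medskip
\emph{Step 1: the bad function.} Let $F_s$ be the function of Proposition \ref{key} for the kernel $\Omega_s/\Lambda_s$ and the atoms $b_Q/(2^{d+1}\alpha)$. Since $\sum_s\Lambda_s\epsilon_s\lesssim1$, outside $O$ we have $Ub\le C\alpha+\Psi$, where
$$\Psi=2^{d+1}\alpha\sum_{s\ge0}\Lambda_s(F_s-\epsilon_s)_++\sum_{s\ge0}\sum_Q|K_{\Omega^{\Lambda_s}}\one_{D_{j_Q+s}}|*|b_Q|.$$
In polar coordinates, $\int_{D_j}|K_H(z)|w(y+z)\,dz\lesssim\cM_Hw(y)$. So \eqref{key2}, \eqref{sums} and \eqref{CZ} give $\|\Psi\|_{L^1(w)}\lesssim\cE$. For large $A$ it follows that
\begin{equation}\label{bad}
w(\{Ub>\lambda\})\lesssim A\cE/\lambda.
\end{equation}

\emph{Step 2: the error term.} Put $Rg=\sum_{s\ge0}R_s^{\Omega_s}g$ and $v=w\one_{O^c}$. As $v$ vanishes on each $3Q$, we have $\sup_QM_{\kappa'}v\lesssim\inf_QM_{\kappa'}v$. Therefore $\int|g|M_{\kappa'}v\lesssim\int|f|M_{\kappa'}w$. By Lemma \ref{err} with $r=\kappa'$, \eqref{sums} and \eqref{RH},
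$$\|Rg\|_{L^2(v)}^2\lesssim\kappa^2\alpha[w]_{A_1}\|f\|_{L^1(w)}\le\lambda\cE.$$
Consequently,
\begin{equation}\label{rem}
w(\{Rg>\lambda\})\lesssim A\cE/\lambda.
\end{equation}

\emph{Step 3: a good-$\lambda$ inequality.} Outside a large ball, $Uf\lesssim\|\Omega\|_\infty Mf$. Hence
\begin{equation}\label{apriori}
\sup_{0<\lambda<\lambda_0}\lambda\,w(\{Uf>\lambda\})<\infty\quad\text{for every }\lambda_0>0.
\end{equation}
The set $H=\{Ug>2\lambda\}\cup\{Rg>\lambda\}$ is open, because $Ug$ and $Rg$ are lower semicontinuous. By \eqref{bad} and \eqref{rem},
\begin{equation}\label{H}
w(H)\le w(\{Uf>\lambda\})+CA\cE/\lambda<\infty.
\end{equation}
In particular $H\ne\R^d$. Let $P$ be a dyadic Whitney cube of $H$, and choose $x_P\notin H$ with $|x-x_P|\lesssim\ell(P)$ for $x\in P$. For $x\in P$ and $j=j_P+s$, $s\ge0$, split $\Omega=\Omega^{\Lambda_s}+\Omega_s$. In the second part write $g=\phi_{j-s/2}*g+g_{j,s}$. Since $|\nabla\phi_{j-s/2}*g|\lesssim\alpha2^{-s/2}/\ell(P)$, we obtain
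\begin{multline*}
\big\|K_\Omega\one_{D_j}\big(g(x-\cdot)-g(x_P-\cdot)\big)\big\|_{(n)}\\
\le C\alpha\|\Omega^{\Lambda_s}\|_1+C\alpha2^{-s/2}+R_s^{\Omega_s}g(x)+R_s^{\Omega_s}g(x_P).
\end{multline*}
Sum in $s$ and use \eqref{sums}. The region $|z|\le\ell(P)$ involves only $g\one_{3P}$, so for large $A$,
\begin{align*}
Ug(x)&\le U(g\one_{3P})(x)+Ug(x_P)+C\kappa\alpha+Rg(x)+Rg(x_P)\\
&\le U(g\one_{3P})(x)+Rg(x)+4\lambda.
\end{align*}
Lemma \ref{Lp} with $p=\kappa$ gives
$$|\{x\in P:U(g\one_{3P})(x)>\lambda\}|\le(C\kappa\alpha/\lambda)^\kappa|P|=(C/A)^\kappa|P|.$$
By \eqref{RH}, this set has $w$-measure at most $(2C/A)w(P)$. Fix $A$ so that also $2C/A\le1/14$. Summing over $P$, we get
$$w(\{Ug>6\lambda\})\le\tfrac1{14}w(H)+w(\{Rg>\lambda\}).$$
Together with \eqref{bad}, \eqref{rem} and \eqref{H}, this yields
$$w(\{Uf>7\lambda\})\le\tfrac1{14}w(\{Uf>\lambda\})+C\cE/\lambda.$$
Multiply by $7\lambda$ and take the supremum over $\lambda<\lambda_0$. By \eqref{apriori} the first term on the right can be absorbed, and \eqref{goal} follows.

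\medskip
\emph{Step 4: general $\Omega$ and $f$.} Let $\Omega_{(m)}$ be $\Omega-\Omega^m$ minus its mean. Then $\Omega_{(m)}\to\Omega$ in $L^1$. For large $m$ and $t\ge2$ we have $|(\Omega_{(m)})^t|\le2|\Omega^{t/2}|$, so $\|\Omega_{(m)}\|_w\le2$. Fatou's lemma extends \eqref{goal} to unbounded $\Omega$.

Finally let $f\in L^1(w)$. We check that for a.e.\ $x$, all the integrals $T_{\varepsilon,\Omega}f(x)$ converge absolutely. Convolution with each $|K_\Omega|\one_{D_j}$ is bounded on $L^1(w)$, since $\cM_\Omega w\lesssim[w]_{A_1}w$. By \eqref{sums}, so is convolution with $\sum_{s\ge0}|K_{\Omega^{\Lambda_s}}|\one_{D_s}$. The rest of the kernel on $|z|>1$ is $\lesssim|z|^{-d/\kappa'}$, while $w(y)\gtrsim_wM_{\kappa'}w(y)\gtrsim_w(1+|y|)^{-d/\kappa'}$. This proves the absolute convergence. Truncating $f$ and using Fatou's lemma once more, we obtain \eqref{goal} in general. \qed

\section{Proof of Theorem \ref{T2}}\label{S4}

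We begin with the necessary conditions.

\begin{lemma}\label{nec}
Let $\Omega\in L^1(\Sd)$ satisfy \eqref{canc}, let $w$ be a weight, and suppose that $\|T_\Omega\|_{L^1(w)\to L^{1,\infty}(w)}\le B$. At every Lebesgue point $y$ of $w$, inequality \eqref{test} holds with $C=B$, and
\begin{equation}\label{nec1}
t\,\cM_{\one_{\{|\Omega|>t\}}}w(y)\le C_dB\,w(y),\qquad t>0.
\end{equation}
If there is no hemisphere on which $\Omega$ vanishes a.e., then $w\in A_1$.
\end{lemma}

\begin{proof}
Let $f_j=\phi_{-j}(\cdot-y)$. Then $\|f_j\|_{L^1(w)}\to w(y)$, and $T_\Omega f_j\to K_\Omega(\cdot-y)$ a.e. Fatou's lemma gives \eqref{test}. The choice $\lambda=t(2\rho)^{-d}$ gives \eqref{nec1}.

Let $S=\{|z|<1:|K_\Omega(z)|>1\}$, and let $\psi_m$ be the $m$-fold convolution power of $\one_S$. By \eqref{test}, $\int_Sw(y+\rho z)\,dz\le Bw(y)$. By iteration, $\int\psi_m(z)w(y+\rho z)\,dz\le B^mw(y)$ for all $\rho>0$. For $m\ge2$ the function $\psi_m$ is continuous. So $w\in A_1$ as soon as $0$ belongs to the open set $\Gamma=\bigcup_{m\ge2}\{\psi_m>0\}$.

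The set $\Gamma$ is closed under addition. Since $S$ is starlike, $\Gamma$ is also closed under multiplication by $t\in(0,1]$. Thus it is a convex cone. If $0\notin\Gamma$, then $\Gamma\subset\{z\cdot e>0\}$ for some $e\neq0$. In that case $S\cap\{z\cdot e<0\}$ is a null set, and $\Omega$ vanishes a.e.\ on a hemisphere.
\end{proof}

If $1\le q<\infty$ and $w\in\cR_{q'}$, then $w\in A_1$, and $\cM_Hw\le C\|H\|_qw$ by H\"older's inequality. So Theorem \ref{T1} shows that for mean zero $\Omega$,
\begin{equation}\label{suff}
w\in\cR_{q'},\quad\int_1^\infty\|\Omega^t\|_q\frac{dt}t<\infty\quad\Longrightarrow\quad(\Omega,w)\text{ is admissible}.
\end{equation}

\begin{proof}[Proof of Theorem \ref{T2}]
Assume (i), and let $\Omega\in L^r$ with $q<r<\infty$. Choose $q<q_1<r$. Then $w\in\cR_{q_1'}$ and $\|\Omega^t\|_{q_1}\le t^{1-r/q_1}\|\Omega\|_r^{r/q_1}$, so \eqref{suff} gives (ii). Clearly (ii) implies (iii).

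Assume (iii) and fix $q<r<\infty$. For odd $\Omega$ and $f\in C_c^\infty$ we have $|T_\Omega f|\le C_f\|\Omega\|_1$. By Fatou's lemma, $\|T_\Omega\|_{L^1(w)\to L^{1,\infty}(w)}$ is therefore lower semicontinuous on the space of odd $L^r$ functions. By Baire's theorem and the quasi-triangle inequality, it is at most $B\|\Omega\|_r$ for some $B$. Apply \eqref{nec1} with $t=1/2$ to $\Omega=\one_E-\one_{-E}$, where $E$ lies in an open hemisphere. At every Lebesgue point $y$ and for all $\rho>0$,
$$\int_E\cA_\rho w(y,\theta)\,d\sigma(\theta)\le C_dB\,\sigma(E)^{1/r}w(y).$$
The restriction on $E$ is removed by splitting it in two. Thus $\|\cA_\rho w(y,\cdot)\|_{L^{r',\infty}}\le Cw(y)$, and $w\in\cR_p$ for all $p<r'$. Letting $r\downarrow q$ gives (i).
\end{proof}

\section{Proofs of Theorems \ref{T3} and \ref{T4}}\label{S5}

Let $1<q<\infty$ and $p=q'$. Fix numbers
$$\frac1p<\gamma<1,\qquad\frac1\gamma<p_0<p_1<p,\qquad\nu=\gamma\Big(1-\frac{p_0}{p_1}\Big),\qquad\iota=\frac1{2p}\Big(1-\frac1{p\gamma}\Big),$$
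and an integer $A\ge8$ with $A^\nu\ge8$. Implicit constants now depend on $q$ and on these choices. Let $\varphi(u)=(1+|u|)^{-\gamma}$. This is an $A_1$ weight on $\R$, and its average over any interval of length $l$ is $\lesssim\varphi(l)$. We write $\|u\|$ for the distance from $u$ to $\Z$, and
$$\cA^*v(z)=\Big\|\sup_{\rho>0}\cA_\rho v(z,\cdot)\Big\|_{L^p(\sigma)}.$$

\subsection{Completing a thin weight}
The next lemma reduces the verification of \eqref{Rp} to points of the axis $\{x_1=0\}$ in $\R^2$.

\begin{lemma}\label{comp}
Let $B\ge1$ and $0<\beta\le2^{-1/\iota}$. Let $V\ge0$ be continuous on $\R^2$ and vanish unless $1\le x_1\le2$. Suppose that $M(V(x_1,\cdot))\lesssim V(x_1,\cdot)$ on $\R$ for every $x_1$, and that
$$|V(x_1,x_2)-V(x_1',x_2)|\le B\beta^{-1/p}\min\{1,|x_1-x_1'|\}\varphi(x_2/\beta).$$
Then there is a continuous $W\ge V$, vanishing on the axis, with the following property. For each $z\in\R^2$ there is a function $e_z$ on $\mathbb S^1$ such that, for all $\rho$ and $\theta$,
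\begin{equation}\label{comp1}
\cA_\rho W(z,\theta)\le\cA_\rho V((0,z_2),\theta)+e_z(\theta),\qquad\|e_z\|_p\lesssim W(z)+B\beta^\iota.
\end{equation}
\end{lemma}

\begin{proof}
Fix $z$ and put $v_\beta(x)=\min\{1,|x_1-z_1|\}\varphi(x_2/\beta)$. Since $\gamma<1$,
$$\cA_\rho v_\beta(z,\theta)\lesssim\min\{1,\rho\}\varphi(\rho\theta_2/\beta)\le\varphi(\theta_2/\beta).$$
Using $p\gamma>1$, and separately the $A_1$ property of $\varphi$, we get
\begin{equation}\label{vb}
\cA^*v_\beta(z)\lesssim\min\{\beta^{1/p},\varphi(z_2/\beta)\}.
\end{equation}
Let $\beta'=\beta^{1-1/(p\gamma)}$ and $\tau=\beta^\iota=(\beta')^{1/(2p)}$. Define
$$W=V+V',\qquad V'(x)=B\min\{1,|x_1|/\tau\}\varphi(x_2/\beta').$$
We have $V'(x)\le V'(z_1,x_2)+B\tau^{-1}v_{\beta'}(x)$. Hence \eqref{vb} gives $\cA^*V'(z)\lesssim V'(z)+B\tau$.

If $|z_1|\ge\tau$, we use $V(x)\le V(z_1,x_2)+B\beta^{-1/p}v_\beta(x)$ to obtain
$$\cA^*V(z)\lesssim V(z)+B\min\{1,\beta^{-1/p}\varphi(z_2/\beta)\}\lesssim V(z)+B\varphi(z_2/\beta')=W(z).$$
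If $|z_1|<\tau$, then $|x_1-z_1|\ge1/2$ on the support of $V$. So
$$V(x)\le V(x_1-z_1,x_2)+2B\tau\beta^{-1/p}v_\beta(x).$$
The first term contributes $\cA_\rho V((0,z_2),\theta)$. By \eqref{vb}, the second contributes $O(B\tau)$ to $\|e_z\|_p$.
\end{proof}

\subsection{The construction}
Let $\epsilon>0$ be small, depending on $q$. Let $k_1,k_2,\dots$ be integers with $k_{i+1}\ge4k_i$, where $k_1$ is large depending on $q$ and $\epsilon$. Put $N_i=\lfloor\epsilon k_i\rfloor$. Suppose that we are given nonempty sets of integers $J_i\subset[k_i,k_i+N_i]$ and, for $k\in J_i$, numbers with
$$2^{-N_i}\le a_k\le1,\qquad c_k\ge0,\qquad\sum_{k\in J_i}c_k^p\le1.$$
Put $h_k=2^{k/q}a_k$.

\begin{proposition}\label{ex}
There are sets $E_k\subset\R$ with $|E_k|\le2^{-k}$, and a weight $w\in\cR_p$ on $\R^d$, with the following properties.
\begin{enumerate}[{\rm(a)}]
\item Let $\Omega$ be odd, with $\Omega(x)=\sup_kh_k\one_{E_k}(x_2/x_1)$ for $x_1>0$. If $\sum_iN_i\sum_{k\in J_i}a_kc_k=\infty$, then $T_\Omega$ is unbounded from $L^1(w)$ to $L^{1,\infty}(w)$.
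\item If $\sum_iN_i\sum_{k\in J_i}c_k^p<\infty$, then $\cA^*w\le Cw$.
\end{enumerate}
\end{proposition}

\begin{proof}
Until Step 6 we take $d=2$. Within the $i$th block we write $N=N_i$, and $X\sim Y$ means that $2^{-CN}\le X/Y\le2^{CN}$ with $C$ independent of $\epsilon$. Note that $N_1+\dots+N_i\le2N$.

\medskip
\emph{Step 1: the measure.} Put
$$\ell_i=A^{-N}2^{-(1-\frac1{2q})k_i},\qquad\eta=\eta_i=A^{-2N},\qquad m_i=4^{-(N_1+\dots+N_i)}.$$
Let $Y_i$ be the set of integers $\sum_{l=0}^{N-1}e_lA^l$ with $e_l\in\{0,1,2,3\}$. Let $\mu$ be the distribution of $\sum_i\ell_in_i$, where the $n_i$ are independent and uniform on $Y_i$. We regard $\mu$ as a measure on the axis. We have $\ell_in_i\le2^{-k_i/2}$ and, for small $\epsilon$, $\ell_i\eta2^{-N}\ge2^{-k_i}$. Therefore
\begin{equation}\label{tail}
0\le\sum_{i'>i}\ell_{i'}n_{i'}\le2^{1-2k_i}\le\tfrac1{10}\ell_i\eta2^{-N}.
\end{equation}
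For $1\le j\le N$, let $\mathcal Y_{i,j}$ be the set of sums $\ell_1n_1+\dots+\ell_in_i$ in which the $j$ lowest digits of $n_i$ vanish. By \eqref{tail} for the earlier blocks, two such sums with different $(n_1,\dots,n_{i-1})$ are at distance at least $2^{-1-k_i/4}>2\ell_iA^{3N}$. Counting digits, we find that $\#\mathcal Y_{i,j}=4^{-j}/m_i\le4^{2N}$, and
\begin{equation}\label{count}
\#\{y\in\mathcal Y_{i,j}:|y-y_0|\le\ell_iA^{j+l}\}\le3\cdot4^l\qquad(y_0\in\R,\ 0\le l\le2N).
\end{equation}

\emph{Step 2: the kernel and the pieces of the weight.} For $k\in J_i$ and $1\le j\le N$, put
$$r_{k,j}=2^j(h_km_i)^{1/2}\sim2^{k_i/(2q)},\qquad s_k=\ell_i2^{-N}(h_km_i)^{-1/2}\sim2^{-k_i}.$$
Thus $s_kr_{k,j}=\ell_i2^{j-N}$. Since $(h_km_i)^{1/2}\ge2^{k_i/(2q)-3N}$, we have $2^{-k}/(\eta s_k)\ge A^{2N}$. Choose $R_k\in\Z+\frac12$ with $2^{-k-1}\le4R_k\eta s_k\le2^{-k}$. Then $R_k\sim1$ and $R_k\ge A^{2N}/8$. Let
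$$E_k=s_k\widetilde E_k,\qquad\widetilde E_k=\{u:|u|\le R_k,\ \|u\|\le\eta\}.$$
Then $|E_k|=4R_k\eta s_k\le2^{-k}$ and $E_k\subset[-1,1]$. Define the continuous function
$$G_k(u)=\begin{cases}\varphi(\|u\|/\eta),&|u|\le R_k,\\ \varphi(u/(2R_k\eta)),&|u|\ge R_k.\end{cases}$$
It is comparable to $(M\one_{\widetilde E_k})^\gamma$. So $[G_k]_{A_1}\lesssim1$ by the Coifman--Rochberg theorem \cite{CoR}, which states that $[(Mf)^\gamma]_{A_1}\le C_\gamma$. Directly from the definition,
\begin{equation}\label{G}
\begin{gathered}
G_k(u)\le\varphi(\|u\|/\eta),\qquad\int G_k^{p_0}\lesssim R_k\eta,\\
G_k(u)+|uG_k'(u)|\lesssim R_k^2\eta^{-1}\varphi(u)\quad\text{a.e.}
\end{gathered}
\end{equation}
Let $\chi(t)=\max\{0,\min\{t,1-t\}\}$. Write $r=r_{k,j}$ and
$$\zeta=\tfrac1{10}\eta A^{-j}2^{j-N}\sim1,\qquad Z=[r,(1+\zeta)r].$$
For $y\in\mathcal Y_{i,j}$ define
$$V_{k,j,y}(x)=c_k2^{k/p}\,\frac1\zeta\,\chi\Big(\frac{x_1-r}{\zeta r}\Big)\,G_k\Big(\frac{x_2-y}{s_kx_1}\Big),$$
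which is taken to be zero for $x_1\notin Z$. Let $V$ be the sum of all these pieces.

\medskip
\emph{Step 3: the level set.} Fix $(k,j,y)$. Let $F$ be the set of $x$ with $x_1\in Z$ for which $u=(x_2-y)/(s_kx_1)$ satisfies $|u|\le R_k/2$ and $\|u\|\le\eta/2$. Consider the points $y'=y+\ell_in+e$, where $n$ is an integer, $0\le n<A^j$, and $0\le e\le\ell_i\eta2^{-N}/10$. By \eqref{tail} they have $\mu$-measure at least $4^jm_i$. For $x\in F$,
$$\frac{x_2-y'}{s_kx_1}=u-n2^{N-j}+n2^{N-j}\Big(1-\frac r{x_1}\Big)-\frac e{s_kx_1}.$$
The last two terms have modulus at most $\eta/10$ each, and $n2^{N-j}$ is an integer in $[0,A^N]$. So $(x_2-y')/x_1\in E_k$. Since $K_\Omega\ge0$ on $\{x_1>0\}$, we conclude that on $F$,
$$K_\Omega*\mu\ge\frac{h_k4^jm_i}{8r^2}=\frac18.$$
Moreover,
$$\int_FV_{k,j,y}\gtrsim c_k2^{k/p}r^2s_kR_k\eta\simeq a_kc_k4^jm_i.$$
Summing over the $4^{-j}/m_i$ values of $y$, and then over $j,k,i$, we get
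\begin{equation}\label{level}
\int_{\{x_1>0,\ K_\Omega*\mu\ge1/8\}}V\gtrsim\sum_iN_i\sum_{k\in J_i}a_kc_k.
\end{equation}

\emph{Step 4: averages from the axis.} Fix $z=(0,y_0)$. For $u\in\R$ put
$$\Gamma_{k,j}=\sum_{y\in\mathcal Y_{i,j}}\psi_y,\qquad\psi_y(u)=\frac1{|Z|}\int_ZG_k\Big(\frac u{s_k}+\frac{y_0-y}{s_kx_1}\Big)dx_1.$$
As $x_1$ runs through $Z$, the argument of $G_k$ runs through an interval of length $\simeq\eta|y_0-y|/(\ell_iA^j)$, at a speed that varies by at most a factor $4$. So \eqref{G} and Minkowski's inequality give
$$\|\psi_y\|_\infty\lesssim\omega_y^\gamma,\qquad\|\psi_y\|_{p_0}^{p_0}\lesssim2^{-k},\qquad\text{where }\omega_y=\max\Big\{\eta,\Big(1+\frac{|y_0-y|}{\ell_iA^j}\Big)^{-1}\Big\}.$$
Hence $\|\psi_y\|_{p_1}\lesssim2^{-k/p_1}\omega_y^\nu$. By \eqref{count},
$$\sum_y\omega_y^\nu\lesssim\sum_{l=0}^{2N}4^lA^{-\nu l}+4^{2N}\eta^\nu\lesssim1.$$
Thus $\|\Gamma_{k,j}\|_\infty\lesssim1$ and $\|\Gamma_{k,j}\|_{p_1}\lesssim2^{-k/p_1}$.

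For $m\in\Z$, let $\Gamma^{(m)}=\sum c_k2^{k/p}\Gamma_{k,j}$, summed over the pairs with $2^m\le r_{k,j}<2^{m+1}$. Each $k$ occurs at most once. Since $r_{k,j}\sim2^{k_i/(2q)}$, the set $I_m$ of those $k$ that occur lies in a single block. For $l\in\Z$, use the $L^\infty$ bound when $k\le l$ and the $L^{p_1}$ bound when $k>l$. This gives
$$2^{-l/p}(\Gamma^{(m)})^*(2^{-l})\lesssim\sum_{k\in I_m,\,k\le l}c_k2^{-(l-k)/p}+\sum_{k\in I_m,\,k>l}c_k2^{-(k-l)(1/p_1-1/p)}.$$
Taking $\ell^p$ norms in $l$, we obtain
\begin{equation}\label{Gm}
\|\Gamma^{(m)}\|_p^p\lesssim\sum_{k\in I_m}c_k^p\le1.
\end{equation}
Now $\cA_\rho V(z,\theta)=0$ if $\theta_1\le0$. If $\theta_1>0$ and $u=\theta_2/\theta_1$, then $d\sigma=\theta_1^2\,du/(2\pi)$ and
$$\cA_\rho V(z,\theta)=\frac1{\rho\theta_1}\int_{\rho\theta_1}^{2\rho\theta_1}V(x_1,y_0+ux_1)\,dx_1\lesssim\sum_{|m-\log_2(\rho\theta_1)|\le2}\Gamma^{(m)}(u).$$
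Split the half circle into the sets $2^{-l-1}<\theta_1\le2^{-l}$ and use \eqref{Gm}. This gives the first of the estimates
\begin{equation}\label{axis}
\sup_\rho\|\cA_\rho V(z,\cdot)\|_p^p\lesssim\sum_{l\ge0}4^{-l}\lesssim1,\qquad
(\cA^*V(z))^p\lesssim\sum_iN_i\sum_{k\in J_i}c_k^p.
\end{equation}
The second follows by summing \eqref{Gm} over $m$.

\medskip
\emph{Step 5: the weight.} By \eqref{G}, the function $V_{k,j,y}(rx_1,y+rx_2)$ satisfies the hypotheses of Lemma \ref{comp} with $\beta=2^{-k_i}$ and $B=2^{CN}$. The conclusion \eqref{comp1} is invariant under dilations and under translations along the axis. So we obtain functions $W_{k,j,y}\ge V_{k,j,y}$ that satisfy it. Define
$$w=1+\sum_{k,j,y}W_{k,j,y}\ge V.$$
The $i$th block has at most $2^{CN_i}$ pieces, and $\sum_i2^{2CN_i-\iota k_i}<\infty$ for small $\epsilon$. Sum \eqref{comp1} over all pieces and use \eqref{axis}. For \emph{every} $z\in\R^2$ we get
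$$\sup_\rho\|\cA_\rho w(z,\cdot)\|_p\lesssim w(z).$$
Under the hypothesis of (b), the same argument gives $\cA^*w\le Cw$. On the axis $w=1$, so $Mw\lesssim1$ there. In particular $w$ is locally integrable, and $w\in\cR_p$.

The functions $f_l=\phi_{-l}*\mu$ therefore satisfy $\|f_l\|_{L^1(w)}\lesssim1$. Also $T_\Omega f_l\to K_\Omega*\mu$ a.e.\ on $\{x_1>0\}$. If $T_\Omega$ were of weak type, Fatou's lemma would make the left side of \eqref{level} finite. This proves (a).

\medskip
\emph{Step 6: higher dimensions.} Write $x=(x',x'')\in\R^2\times\R^{d-2}$, and regard $\Omega$ and $w$ as functions of $x'$. Then
$$\cA_\rho w(x,\theta)=\cA_{\rho|\theta'|}w(x',\theta'/|\theta'|).$$
Under $\sigma$, the vector $\theta'/|\theta'|$ is uniform on the circle and independent of $|\theta'|$. So $w\in\cR_p$ and (b) are preserved.

For (a), test as above with $\mu_R=\mu\otimes\one_{\{|x''|<R\}}dx''$, where $R$ is large. If $x_1>0$, $|x'|<R/4$ and $|x''|<R/2$, integration in the last $d-2$ variables shows that $K_\Omega*\mu_R(x)$ is at least $c_d$ times the planar $K_\Omega*\mu(x')$. A weak type bound, divided by $R^{d-2}$, would again make the left side of \eqref{level} finite as $R\to\infty$.
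\end{proof}

\subsection{Conclusion}
In every dimension, $\sigma(\{\theta:\theta_2/\theta_1\in E_k\})\le2^{-k}/\pi$.

\begin{proof}[Proof of Theorem \ref{T3}]
By \eqref{suff}, (i) implies (ii), and (ii) implies (iii). Suppose that (i) fails, and let $b_k=2^{-k/q}h^*(2^{-k})$. Then
\begin{equation}\label{div}
\sum_{m\ge1}\Big(\sum_{k\ge m}b_k^q\Big)^{1/q}=\infty.
\end{equation}
Indeed, $\sigma(\{|h|>2^m\})\le2^{-m}\|h\|_1$, so $\|h\one_{\{|h|>2^m\}}\|_q^q\lesssim\sum_{k\ge\max\{1,m-C_h\}}b_k^q$.

Put $a_k=\min\{b_k,1\}$ if $b_k\ge k^{-3}$, and $a_k=0$ otherwise. Then \eqref{div} also holds for $(a_k)$. Partition the large integers into consecutive intervals $I=[k_I,k_I+\lfloor\epsilon k_I\rfloor]$. By the triangle inequality, $\sum_Ik_I\|a\|_{\ell^q(I)}=\infty$. The $k_I$ grow geometrically, so there is a subsequence $I_i$, with left endpoints $k_{i+1}\ge4k_i$, along which this sum still diverges and has no zero terms. Let
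$$J_i=\{k\in I_i:a_k>0\},\qquad c_k=\big(a_k/\|a\|_{\ell^q(J_i)}\big)^{q-1}\quad(k\in J_i).$$
Then $a_k\ge2^{-N_i}$ on $J_i$, $\sum_{J_i}c_k^p=1$, and $\sum_{J_i}a_kc_k=\|a\|_{\ell^q(J_i)}$. Proposition \ref{ex}(a) gives $w\in\cR_{q'}$ and an odd $\Omega$ for which the weak type bound fails.

It remains to check that $\Omega^*\le h^*$. Given $t>0$, let $k_0$ be the least index with $h_{k_0}>t$, if there is one. Then $h^*(2^{-k_0})\ge h_{k_0}>t$, and so
$$\sigma(\{|\Omega|>t\})\le\frac1\pi\sum_{k\ge k_0}2^{-k}\le2^{-k_0}\le\sigma(\{|h|>t\}).$$
Hence (iii) fails.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T4}]
Take $J_i=\{k_i\}$, $a_{k_i}=N_i^{-1/(2q)}$ and $c_{k_i}=N_i^{-1+1/(2q)}$. Then $N_ia_{k_i}c_{k_i}=1$, while $N_ic_{k_i}^p=N_i^{-(p-1)/2}$ is summable. So both parts of Proposition \ref{ex} apply, and $\|\Omega\|_{L^{q,1}}\lesssim\sum_ia_{k_i}<\infty$. For any $H\in L^q(\Sd)$, polar coordinates and H\"older's inequality give
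$$\lambda\,w(\{x:|K_H(x-y)|>\lambda\})\le C_d\int_{\Sd}|H(\theta)|\sup_\rho\cA_\rho w(y,\theta)\,d\sigma(\theta)\le C\|H\|_q\,w(y).$$
This is \eqref{test}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BM} A. Bhojak and P. Mohanty, \emph{Weak type bounds for rough maximal singular integrals near $L^1$}, J. Funct. Anal. 284 (2023), 109881.

\bibitem{BS} A. Bhojak and S. Shrivastava, \emph{Endpoint variation and jump inequalities for rough singular integrals}, arXiv:2602.21888.

\bibitem{CZ} A. P. Calder\'on and A. Zygmund, \emph{On singular integrals}, Amer. J. Math. 78 (1956), 289--309.

\bibitem{CLW} T. Chen, F. Liu and Z. Wang, \emph{Weighted endpoint variational and jump inequalities for rough singular integrals}, arXiv:2609.12361.

\bibitem{CR} M. Christ and J. L. Rubio de Francia, \emph{Weak type $(1,1)$ bounds for rough operators, II}, Invent. Math. 93 (1988), 225--237.

\bibitem{CF} R. Coifman and C. Fefferman, \emph{Weighted norm inequalities for maximal functions and singular integrals}, Studia Math. 51 (1974), 241--250.

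\bibitem{CoR} R. Coifman and R. Rochberg, \emph{Another characterization of BMO}, Proc. Amer. Math. Soc. 79 (1980), 249--254.

\bibitem{DHL} Y. Ding, G. Hong and H. Liu, \emph{Jump and variational inequalities for rough operators}, J. Fourier Anal. Appl. 23 (2017), 679--711.

\bibitem{DR} J. Duoandikoetxea and J. L. Rubio de Francia, \emph{Maximal and singular integral operators via Fourier transform estimates}, Invent. Math. 84 (1986), 541--561.

\bibitem{FS} D. Fan and S. Sato, \emph{Weighted weak type $(1,1)$ estimates for singular integrals and Littlewood--Paley functions}, Studia Math. 163 (2004), 119--136.

\bibitem{Ho} S. Hofmann, \emph{Weighted weak-type $(1,1)$ inequalities for rough operators}, Proc. Amer. Math. Soc. 107 (1989), 423--435.

\bibitem{HPR} T. Hyt\"onen, C. P\'erez and E. Rela, \emph{Sharp reverse H\"older property for $A_\infty$ weights on spaces of homogeneous type}, J. Funct. Anal. 263 (2012), 3883--3899.

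\bibitem{KL} B. Krause and M. Lacey, \emph{Sparse bounds for maximally truncated oscillatory singular integrals}, Ann. Sc. Norm. Super. Pisa Cl. Sci. (5) 20 (2020), 415--435.

\bibitem{Lai} X. Lai, \emph{Weak $(1,1)$ estimate for maximal truncated rough singular integral operator}, arXiv:2508.17737.

\bibitem{Ler} A. K. Lerner, \emph{A weak type estimate for rough singular integrals}, Rev. Mat. Iberoam. 35 (2019), 1583--1602.

\bibitem{LPRR} K. Li, C. P\'erez, I. P. Rivera-R\'ios and L. Roncal, \emph{Weighted norm inequalities for rough singular integral operators}, J. Geom. Anal. 29 (2019), 2526--2564.

\bibitem{See} A. Seeger, \emph{Singular integral operators with rough convolution kernels}, J. Amer. Math. Soc. 9 (1996), 95--105.

\bibitem{SW} E. M. Stein and G. Weiss, \emph{Interpolation of operators with change of measures}, Trans. Amer. Math. Soc. 87 (1958), 159--172.

\bibitem{Var} A. Vargas, \emph{Weighted weak type $(1,1)$ bounds for rough operators}, J. London Math. Soc. (2) 54 (1996), 297--310.

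\bibitem{WW} D. K. Watson and R. L. Wheeden, \emph{Norm estimates and representations for Calder\'on--Zygmund operators using averages over starlike sets}, Trans. Amer. Math. Soc. 351 (1999), 4127--4171.

\bibitem{Wu} Y. Wu, \emph{Sparse bounds for maximal rough singular integrals}, arXiv:2609.03751.

\end{thebibliography}

\end{document}
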